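# Equilibria of random point charges follow the charges and are almost linear in number, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical points of a polynomial are the equilibria of unit charges placed at its zeros, and for random zeros the two sets have the same limiting distribution. We study the same question for Coulomb's law in $\mathbb R^d$, $d\ge3$. Here even the number of equilibria is not understood: in $\mathbb R^3$, Maxwell's conjectured bound $(n-1)^2$ is false and the known upper bounds are exponential in $n$.

We show that $n$ unit charges at i.i.d. positions, under mild assumptions on the density, have $n+o(n)$ equilibria, distributed like the charges. This can fail for singular laws. For arbitrary positions and random positive charges, the equilibria counted with sign always have the limiting distribution of the charges. Finally, for arbitrary positions and random charges, the expected number of nondegenerate equilibria is $O(n\log^dn)$. In particular, every configuration in $\mathbb R^3$ satisfies Maxwell's bound with probability at least $1-e^{-cn^{1/3}}$ once its charges are randomly perturbed by a relative amount $e^{-cn^{1/3}}$.

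## 1 Introduction

Gauss observed that the critical points of $P(z)=\prod(z-x_j)$, apart from multiple zeros, are the points where the planar field of unit charges at the $x_j$ vanishes. Pemantle and Rivin [19] conjectured that if the zeros are i.i.d. with law $\mu$, then the critical points are asymptotically distributed according to $\mu$. Kabluchko [15] proved this. Reddy [20] showed that much less randomness suffices. For instance, under mild conditions the $x_j$ may be deterministic if the charges $a_j$ in $\sum a_j/(z-x_j)$ are random. The planar theory now includes almost sure convergence [1], pairing of zeros with critical points [18], and higher derivatives [7, 2, 23, 17].

This theory relies on two facts: there are exactly $n-1$ critical points, and they are located by the Laplacian of $\log|P'/P|$. Neither is available in space. For $d\ge3$, $n\ge2$, distinct points $x_1,\dots,x_n\in\mathbb R^d$ and real charges $a_j$, the Coulomb field is
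$$F(x)=\sum_{j=1}^na_jK(x-x_j),\qquad K(x)=\frac{x}{|x|^d}.$$

Counting the zeros of $F$ in $\mathbb R^3$ is Maxwell's problem [16, §113]. The conjecture that there are at most $(n-1)^2$ nondegenerate zeros (see [12]) was recently disproved by Arathoon, Ball and Kvalheim [3], who found five charges with at least 24. The general upper bounds, such as $5\cdot9^{3+n}$ in [24] and $2^n(3n-2)^3$ in [10], are at least exponential. Even finiteness for charges of one sign was settled only in [11]. We know of no earlier polynomial bound for positive random charges in $\mathbb R^3$, and of no version of the Pemantle–Rivin conjecture for $d\ge3$.

**Definition 1.1.** An *equilibrium* is a zero $x$ of $F$. It is *nondegenerate* if $\det DF(x)\ne0$, and its *sign* is then $\varepsilon(x)=-\operatorname{sgn}\det DF(x)$. Let $N$ be the number of nondegenerate equilibria. Summing over them, put
$$\mathscr E=\sum\delta_x,\qquad \mathscr E^\pm=\sum\varepsilon(x)\delta_x .$$

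In the plane every sign is $+1$. In space both signs occur.

Suppose the charges are positive. Then the equilibria lie in the convex hull of the charges and do not accumulate at a charge. If all are nondegenerate, they are finite in number. In that case every box $B$ with no charge or equilibrium on its boundary satisfies
$$\deg\big(F/|F|,\partial B\big)=\#\{j:x_j\in B\}-\mathscr E^\pm(B).\tag{1.1}$$
Taking a large box gives $\mathscr E^\pm(\mathbb R^d)=n-1$, so $N\ge n-1$.

Our first result is the Pemantle–Rivin conjecture in $\mathbb R^d$ for a wide class of densities.

**Theorem 1.2.** *Let $\mu$ be a probability measure on $\mathbb R^d$ with a density $f\in L^p$ for some $p>1$, and with $\int|x|^\gamma d\mu<\infty$ for some $\gamma>0$. Place unit charges at i.i.d. points $X_1,\dots,X_n$ with law $\mu$. Then almost surely all equilibria are nondegenerate,*
$$\mathbb E\,|N/n-1|\to0,\qquad\text{and}\qquad\tfrac1n\mathscr E\xrightarrow{w}\mu\ \text{ in probability.}$$

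No regularity of $f$ or of its support is assumed. The mean field may vanish on open sets, as it does inside a spherical shell. In contrast with Kabluchko's theorem, some assumption on $\mu$ is necessary.

**Example 1.3.** Let $\mu$ be uniform on a unit square in $\mathbb R^3$. There is $c>0$ such that $\mathbb P(N\ge(1+c)n)\ge c$ for all large $n$. So the conclusion of Theorem 1.2 fails.

The extra equilibria cancel when they are counted with sign. With random charges, as in Reddy's setting, this cancellation takes place for all positions.

**Definition 1.4.** Let $\kappa\ge1$. The charges are *$\kappa$-diffuse* if they are independent and there are numbers $q_j>0$ such that $|a_j|\le q_j$ and $a_j$ has a density bounded by $\kappa/q_j$.

**Theorem 1.5.** *Let $x_1,\dots,x_n$ be any distinct points, carrying positive $\kappa$-diffuse charges. Almost surely all equilibria are nondegenerate. For $R,t\ge1$, with probability at least $1-e^{-t}$,*
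$$\Big|\int\varphi\,d\mathscr E^\pm-\sum_j\varphi(x_j)\Big|\le C_{d,R}\,\|\partial_1\cdots\partial_d\varphi\|_\infty\; n^{1-1/d}\,(t+\log\kappa n)^{d-1}$$
*for all smooth $\varphi$ supported in $[-R,R]^d$.*

**Corollary 1.6.** *Let $\mu$ be any probability measure on $\mathbb R^d$. Let $\{x_{n,j}\}$ be a triangular array with distinct points in each row and $\frac1n\sum_j\delta_{x_{n,j}}\xrightarrow{w}\mu$. Give row $n$ positive $\kappa_n$-diffuse charges, where $\log\kappa_n=o(n^{1/(d(d-1))})$. Then almost surely $\frac1n\int\varphi\,d\mathscr E^\pm\to\int\varphi\,d\mu$ for all $\varphi\in C_c^\infty(\mathbb R^d)$.*

The last theorem concerns Maxwell's problem itself. Its constant $C$ depends only on $d$.

**Theorem 1.7.** *Let $t\ge1$.*

*(a) For any distinct points and $\kappa$-diffuse charges,*
$$\mathbb P\big(N>Cn(t+\log\kappa n)^d\big)\le e^{-t},\qquad\mathbb EN\le Cn\log^d(\kappa n).$$

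*(b) For any distinct points and independent centered Gaussian charges with any positive variances, $\mathbb EN\le Cn$.*

*(c) For unit charges at independent points of the unit ball, each with a density bounded by $\kappa\ge1$,*
$$\mathbb P\big(N>Cn(t+\log\kappa n)^{d+1}\big)\le e^{-t}.$$

For positive charges $N\ge n-1$ almost surely, so (a) and (c) are sharp up to the logarithmic factors.

**Corollary 1.8.** *There are $c>0$ and $n_0$ with the following property. Take $n\ge n_0$ distinct points of $\mathbb R^3$, any nonzero charges $a_j^0$, and $e^{-cn^{1/3}}\le\sigma\le1$. Put $a_j=a_j^0(1+\sigma U_j)$, with $U_j$ independent and uniform on $[-1,1]$. Then*
$$\mathbb P\big(N>(n-1)^2\big)\le e^{-cn^{1/3}}.$$

**Remark 1.9.** These are smoothed bounds in the sense of Spielman and Teng [21]. They give no polynomial bound in the worst case, but they show that a large counterexample to Maxwell's conjecture must have very finely tuned charges. A similar contrast between worst-case and random bounds is known for fewnomials [6]. Since the $q_j$ are arbitrary, conditioning extends Theorems 1.5 and 1.7(a) to scale mixtures of diffuse laws, such as exponential charges.

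We expect the linear bound in (b) to hold more generally, but have not proved it.

**Conjecture.** *For any distinct points and $\kappa$-diffuse charges, $\mathbb EN\le C(d,\kappa)\,n$.*

## 2 Proofs of Corollaries 1.6, 1.8 and Example 1.3

We first record some formulas. The matrix $DK(x)=|x|^{-d}(I-d\,xx^T/|x|^2)$ has negative determinant. The map $K$ is an odd diffeomorphism of $\mathbb R^d\setminus\{0\}$, and
$$|K^{-1}(v)|=|v|^{-1/(d-1)},\qquad\|DK^{-1}(v)\|\le|v|^{-d/(d-1)}.$$
For a smooth field $G$, a point $x$ is a zero of $K(\cdot-y)+G$ exactly when
$$G(x)\ne0\quad\text{and}\quad y=T(x):=x+K^{-1}(G(x)).\tag{2.1}$$
This zero is nondegenerate exactly when $DT(x)$ is invertible. Hence, by Sard's theorem, for almost every $y$ all zeros are nondegenerate and none lies on a given hyperplane.

*Proof of Corollary 1.6.* Apply Theorem 1.5 with $t=2\log n$ and each integer $R$, and use the Borel–Cantelli lemma. ∎

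*Proof of Corollary 1.8.* The charges are $\sigma^{-1}$-diffuse with $q_j=2|a_j^0|$. Apply Theorem 1.7(a) with $t=cn^{1/3}$. If $c$ is small and $n$ is large, then $Cn(2cn^{1/3}+\log n)^3\le(n-1)^2$. ∎

*Proof of Example 1.3.* The equilibria lie in the plane of the square. There $DF$ is block diagonal, with positive normal entry. Applying (2.1) and Sard's theorem within the plane shows that almost surely all equilibria are nondegenerate. So $N=n-1+2N_-$, where $N_-$ counts those of sign $-1$.

Three unit charges at the vertices of an equilateral triangle have an equilibrium at the center. The eigenvalues of $DF$ there are positive multiples of $-1,-1,2$, so its sign is $-1$. This equilibrium persists under small $C^1$ perturbations.

Let $s=\alpha n^{-1/2}$, with $\alpha$ small. Suppose that $X_1=y$ is at distance at least $1/4$ from the sides of the square. Suppose also that $X_2,X_3$ are within $\alpha s$ of two prescribed points forming with $y$ an equilateral triangle of side $s$. This has probability at least $c_\alpha n^{-2}$.

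With probability bounded below, no other charge is within $n^{-1/2}$ of $y$. Condition on this, and let $G$ be the field of the other charges. By symmetry about $y$, each summand of $G(y)$ has mean $O(1)$, and it has second moment $O(n)$. Hence
$$\mathbb E|G(y)|^2\le Cn^2,\qquad \mathbb E\sum_{j\ge4}|X_j-y|^{-3}\le Cn^{3/2}.$$
So, with conditional probability at least $1/2$, we have $s^2|G|+s^3\|DG\|\le C\alpha^2$ on $B(y,2s)$. For small $\alpha$, rescaling by $s$ gives an equilibrium of sign $-1$ near the triangle.

Different isolated triples of this kind are disjoint and give different equilibria. Their number is at most $n$ and has mean at least $cn$. It therefore exceeds $cn/2$ with probability at least $c/2$. ∎

## 3 Proofs of Theorems 1.2, 1.5 and 1.7

### 3.1 Outline of proofs

The constants $C,c>0$ depend only on $d$, unless stated otherwise.

We cover space by about $n$ regions. On each region $F$ is a limit of algebraic fields $F^l$ of degree $O(l)$, with error of order $4^{-l}$. The random data, either the charges or the position of one charge, is treated as a parameter. Let $Z_l$ be the number of zeros of $F^l$ in the closed region. Let $\Delta_l$ be the set of parameters for which some zero is degenerate or lies on the boundary. For a system of $m$ equations we verify three statements.

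- **(A1)** Outside $\Delta_l$, we have $Z_l\le Cl^m$.
- **(A2)** $Z_{l+1}\le Z_l$, unless the parameter is within distance of order $4^{-l}$ of $\Delta_{l+1}$.
- **(A3)** The parameter is within $\delta$ of $\Delta_l$ with probability of order at most $l^C\delta$.

Nondegenerate zeros survive small $C^1$ perturbations. So $F$ has at most $\liminf Z_l$ of them in the open region, and this is at most $Ck^m$ outside an event of probability of order $2^{-k}$. No lower bound on $|\det DF|$ is needed, so clustered or nearly flat configurations cause no difficulty.

The regions and expansions are those of the fast multipole method [14, 8]. Polynomial approximation combined with the removal of near-critical values goes back to Yomdin [22] and Donaldson [9]. See [5] for related coarse counts of zeros.

We use two classical bounds; see [4].

- **Bézout.** A square system of polynomial equations has at most as many nondegenerate solutions as the product of its degrees.
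- **Oleinik–Petrovskii–Thom–Milnor.** A subset of $\mathbb R^s$ defined by a Boolean combination of at most $s$ polynomial equations and inequalities of degree at most $D$ has at most $C_sD^s$ connected components. The same bound then holds for its projections.

The next two lemmas will give (A2) and (A3).

**Lemma 3.1.** *Let $W$ be a compact set and $P$ a closed Euclidean ball. Let $\Sigma\subset W\times P$, and suppose the projection $\Sigma\to P$ is a covering with $Z<\infty$ sheets. If $\psi:W\to P$ is continuous, then at least $Z$ points $x\in W$ satisfy $(x,\psi(x))\in\Sigma$.*

*Proof.* The sheets are graphs of continuous maps $y_1,\dots,y_Z:P\to W$, whose values at each point are distinct. By Brouwer's theorem, $\psi\circ y_i$ has a fixed point $b_i$. The point $\xi_i=y_i(b_i)$ satisfies $(\xi_i,\psi(\xi_i))=(\xi_i,b_i)\in\Sigma$. If $\xi_i=\xi_j$, then $b_i=\psi(\xi_i)=b_j$, and hence $i=j$. ∎

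**Lemma 3.2.** *Let $\Delta\subset\mathbb R^n$ be a closed null set. Suppose that, for each $s>0$, the set $\{\operatorname{dist}(\cdot,\Delta)\le s\}$ meets every line in at most $D$ intervals. If $b$ has independent coordinates with densities bounded by $\kappa$, then*
$$\mathbb P(\operatorname{dist}(b,\Delta)<\delta)\le2n\kappa D\delta.$$

*Proof.* Put $g=\min(\operatorname{dist}(\cdot,\Delta),\delta)$. Almost everywhere on $\{g<\delta\}$ we have $|\nabla g|=1$, so $\sum_j|\partial_jg|\ge1$ there. By the one-dimensional coarea formula, $g$ has total variation at most $2D\delta$ on each line. Conditioning on the other coordinates gives $\mathbb E|\partial_jg(b)|\le2\kappa D\delta$. Now sum over $j$. ∎

**The approximating fields.** A *cell* for the points $x_j$, with center $z$ and outer radius $r_2$, is an open set of one of two kinds:

- a ball $\{|x-z|<r_2\}$, where every $x_j$ is *outer*, meaning $|x_j-z|\ge10r_2$;
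- a shell $\{r_1<|x-z|<r_2\}$ with $r_1>0$, where every $x_j$ is either outer or *inner*, meaning $|x_j-z|\le r_1/10$.

For $x$ in the closure of the cell, let $\lambda_j$ be the larger of $|x-z|$ and $|x_j-z|$. Let $\theta_j\le1/10$ be the ratio of the smaller to the larger. Define $u_j$ by $|x-x_j|^2=\lambda_j^2(1+u_j)$, so that $|u_j|\le2.1\,\theta_j$. Let $\tau_l$ be the Taylor polynomial of degree $l$ of $(1+u)^{-d/2}$, and put
$$w_{j,l}(x)=\lambda_j^{-d}\tau_l(u_j),\qquad F^l(x)=\sum_ja_jw_{j,l}(x)(x-x_j).$$
Cauchy's estimates on $|u|=0.9$ give, for $l\ge1$,
$$\big|w_{j,l}(x)\,|x-x_j|^d-1\big|\le C\theta_j^2\,4^{-l}.\tag{3.1}$$
Moreover, $F^l\to F$ in $C^1$ on the closed cell.

Put $\rho=|x-z|$ for a shell and $\rho=1$ for a ball. For an outer point, $u_j$ is a quadratic polynomial in $x$. For an inner point, it is an affine function divided by $\rho^2$. Therefore
$$F^l=\rho^{-d-2l}A(x)+B(x),\tag{3.2}$$
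where $A$ and $B$ are vector polynomials of degree at most $2l+1$, depending linearly on the charges.

### 3.2 Proofs of Theorems 1.5 and 1.7(a), (b)

Write $\|\cdot\|_t$ for the $L^t$ norm of a random variable.

**Lemma 3.3.** *Let $V$ be a cell, $H$ an affine subspace of dimension $m\in\{d-1,d\}$, and $L:\mathbb R^d\to\mathbb R^m$ a surjective linear map. Let $Z$ be the number of nondegenerate zeros of $LF|_H$ in $V$. For $\kappa$-diffuse charges and $t\ge1$,*
$$\|Z\|_t\le C(t+\log\kappa n)^m.$$
*For independent centered Gaussian charges, $\|Z\|_t\le Ct^m$.*

*Proof.* We may assume that the $x_j$ affinely span $\mathbb R^d$. Otherwise, add $d+1$ affinely independent outer points with small independent charges, uniform or Gaussian as appropriate. Let these charges tend to zero. Nondegenerate zeros persist, so Fatou's lemma transfers the bound.

Consider diffuse charges first. Put $b_j=a_j/q_j$, and write $F^l_b$ for the corresponding field. Take $l$ larger than a constant, so that (3.1) gives $w_{j,l}>0$. Let $W=\overline V\cap H$, and let $Z_l(b)$ count the zeros of $LF^l_b$ in $W$. Let $\Delta_l$ be the set of $b\in\mathbb R^n$ for which one of these zeros is degenerate on $H$ or lies on $\partial V$.

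The set $\Delta_l$ is closed. For each $x$, the linear map $b\mapsto LF_b^l(x)$ is onto, because the vectors $x-x_j$ span $\mathbb R^d$. The parametric Sard theorem, together with $\dim(\partial V\cap H)\le m-1$, shows that $\Delta_l$ is null.

*(A1).* By (3.2), the zeros solve $L(A+\rho^{d+2l}B)=0$, together with $\rho^2=|x-z|^2$ in the case of a shell. Nondegenerate zeros give nondegenerate solutions. Bézout's bound yields $Z_l(b)\le Cl^m$ for $b\notin\Delta_l$.

*(A2).* Define
$$\psi(x)=\big(b_j\,w_{j,l}(x)/w_{j,l+1}(x)\big)_{j\le n}.$$
Then $F^{l+1}_{\psi(x)}(x)=F^l_b(x)$. By (3.1), $\psi$ maps $W$ into the closed ball $P$ with center $b$ and radius $C4^{-l}|b|$.

If $P$ misses $\Delta_{l+1}$, then compactness and the implicit function theorem show that
$$\{(x,b')\in W\times P:LF^{l+1}_{b'}(x)=0\}$$
is a covering of $P$ with $Z_{l+1}(b)$ sheets. Lemma 3.1 now gives
$$\operatorname{dist}(b,\Delta_{l+1})>C4^{-l}|b|\quad\Longrightarrow\quad Z_{l+1}(b)\le Z_l(b).\tag{3.3}$$

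*(A3).* Let $\Theta$ be the set of $\omega=(x,\rho,v)$ such that $x\in W$, $\rho=\rho(x)$, the vector $v$ is parallel to $H$, and either $|v|=1$, or $v=0$ and $x\in\partial V$. Define a $2m\times n$ matrix $M(\omega)$ by
$$M(\omega)b=\rho^{d+2l+2}\big(LF^l_b(x),\ L\,DF^l_b(x)v\big).$$
By (3.2), its entries are polynomials in $\omega$ of degree $O(l)$. Also $\Delta_l=\bigcup_{\omega\in\Theta}\ker M(\omega)$.

The projection of $b$ onto the row space of $M$ is $M^T\xi$, where $MM^T\xi=Mb$. Thus $\operatorname{dist}(b,\Delta_l)\le s$ if and only if there exist $\omega\in\Theta$ and $\xi\in\mathbb R^{2m}$ with
$$MM^T\xi=Mb,\qquad\xi^TMM^T\xi\le s^2.$$
When $b$ is restricted to a line, the numbers of variables and conditions here depend only on $d$, and the degrees are $O(l)$. So Lemma 3.2 applies with $D=Cl^C$, independently of $n$:
$$\mathbb P(\operatorname{dist}(b,\Delta_l)<\delta)\le Cn\kappa\, l^C\delta.$$

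Since $|b|\le\sqrt n$, the hypothesis of (3.3) holds for all $l\ge k$ except with probability at most
$$C\kappa n^{3/2}\sum_{l\ge k}l^C4^{-l}\le C\kappa n^{3/2}2^{-k}.$$
When it holds, $Z\le\liminf Z_l\le Z_k\le Ck^m$ almost surely. This tail bound gives the first assertion.

For Gaussian charges, let $q_j$ be the standard deviations, so that $b$ is standard Gaussian. Fix $l$. Let $\mathcal H$ be the orthogonal complement of $\{b:F_b^l\equiv F_b^{l+1}\equiv0\}$. By (3.2), $\dim\mathcal H\le Cl^d$.

The projection $\tilde b$ of $b$ onto $\mathcal H$ gives the same two fields as $b$, and $\Delta_{l+1}$ is invariant under translation by $\mathcal H^\perp$. So we may apply (3.3) to $\tilde b$, and Lemma 3.2 in orthonormal coordinates of $\mathcal H$. Since $\mathbb P(|\tilde b|>2^{l/2})\le Cl^d2^{-l}$, we obtain $\mathbb P(Z_{l+1}>Z_l)\le Cl^C2^{-l}$. Hence $\mathbb P(Z>Ck^m)\le C2^{-k/2}$, which gives the second assertion. ∎

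**Lemma 3.4.** *Let $Y$ be a finite set and $E$ a compact set disjoint from $Y$, with $\operatorname{dist}(x,Y)\le h$ for all $x\in E$. Then $E$ is covered by at most $C|Y|$ cells for $Y$, each meeting $E$ and having outer radius at most $2h$.*

*Proof.* Order $Y$ as $p_1,p_2,\dots$, where $p_i$ is a point farthest from $\{p_1,\dots,p_{i-1}\}$. Let $t_i$ be its distance from that set, with $t_1=\infty$. The sequence $t_i$ is nonincreasing. For $x\in E$, let $s=\operatorname{dist}(x,Y)$ and let $z\in Y$ be a nearest point.

*Case 1: some $y\in Y$ has $s/100\le|y-z|\le100s$.* Let $i$ be the last index with $t_i\ge s/300$. Every point of $Y$ is within $s/300$ of $\{p_1,\dots,p_i\}$. So $y$ and $z$ are within $s/300$ of two distinct points of this set. If $p_j$ is the later of the two, then $s/300\le t_j\le101s$ and $|x-p_j|\le102s$. Thus $x$ belongs to
$$E_j=\{x'\in E:\ |x'-p_j|\le Ct_j,\ \operatorname{dist}(x',Y)\ge t_j/101\}.$$
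Each $E_j$, $j\ge2$, is covered by a bounded number of balls of radius $t_j/1010$ centered in $E_j$. These balls are cells of radius at most $h$.

*Case 2: there is no such $y$.* The set $S=Y\cap B(z,s/100)$ has diameter at most $s/50$, and its distance from $Y\setminus S$ is at least $99s$. Any two sets satisfying $\operatorname{diam}S<\operatorname{dist}(S,Y\setminus S)$ are nested or disjoint. Hence there are fewer than $2|Y|$ such sets.

For each set $S$ that arises, fix $z_S\in S$ and take the shell about $z_S$ with
$$r_1=\max\big(10\operatorname{diam}S,\ \tfrac12\operatorname{dist}(E,Y)\big),\qquad r_2=\min\big(\tfrac1{10}\operatorname{dist}(z_S,Y\setminus S),\ 2h\big).$$
This shell is a cell. It contains $x$, because $s\le|x-z_S|\le1.01s$. ∎

*Proof of Theorem 1.7(a), (b).* Let $E$ be a compact set containing no charge. Cover it by $Cn$ cells using Lemma 3.4. Apply Lemma 3.3 with $m=d$ and add the bounds by Minkowski's inequality. Letting $E$ increase to the complement of the charges gives $\|N\|_t\le Cn(t+\log\kappa n)^d$, and $\|N\|_t\le Cnt^d$ in the Gaussian case. Finally, $\mathbb P(N>e\|N\|_t)\le e^{-t}$ by Markov's inequality. ∎

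*Proof of Theorem 1.5.* All equilibria lie in the affine span $\Pi$ of the charges. At points of $\Pi$ the matrix $DF$ is block diagonal, and its normal block is a positive multiple of the identity. The map from the charges to $F(x)$ is onto the direction space of $\Pi$. The parametric Sard theorem on $\Pi$ therefore shows that almost surely all equilibria are nondegenerate.

For $u\in[-R-1,-R]^d$ and $v\in[-R,R]^d$, let $B_{u,v}=\prod_i(u_i,v_i)$. If $\varphi$ is supported in $[-R,R]^d$, then for every $x$,
$$\varphi(x)=(-1)^d\iint\partial_1\cdots\partial_d\varphi(v)\,\mathbf 1\{x\in B_{u,v}\}\,du\,dv.$$
By (1.1), the quantity to be estimated is at most $\|\partial_1\cdots\partial_d\varphi\|_\infty J$, where
$$J=\iint\big|\deg(F/|F|,\partial B_{u,v})\big|\,du\,dv.$$

For a unit vector $e$, let $L_e$ be the orthogonal projection onto $e^\perp$. For almost every $e$, the degree is a signed count of points in the open faces at which $F/|F|=e$. Each such point is a nondegenerate zero of $L_eF$ restricted to its face. So the absolute value of the degree is at most the average over $e$ of the number of these zeros.

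Fix a face $E$ containing no charge, and let $h=n^{-1/d}$. Let $n_E$ be the number of charges within $22h$ of $E$. Let $Y$ consist of these charges and of at most $C_Rh^{1-d}$ auxiliary points off $E$, chosen so that every point of $E$ is within $h$ of $Y$.

Cover $E$ as in Lemma 3.4. The remaining charges are outer for all these cells, so Lemma 3.3 applies with $m=d-1$. The number of nondegenerate zeros of $L_eF$ on $E$ therefore has $L^t$ norm at most
$$C_R(n_E+h^{1-d})(t+\log\kappa n)^{d-1}.$$
The integral of $n_E$ over $(u,v)$ is at most $C_Rnh$. Since $nh=h^{1-d}=n^{1-1/d}$, Minkowski's inequality gives
$$\|J\|_t\le C_R\,n^{1-1/d}(t+\log\kappa n)^{d-1}.$$
Markov's inequality finishes the proof. ∎

### 3.3 Proofs of Theorems 1.2 and 1.7(c)

Now all charges equal $1$, and the positions $X_j$ are independent and have densities. By (2.1), almost surely all equilibria are nondegenerate and none lies on the boundary of a dyadic cube.

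For a dyadic cube $Q$ with center $z_Q$ and side $r$, put $B_Q=B(z_Q,10\sqrt d\,r)$. If $Q^+$ is the parent of $Q$, then $B_Q\subset B_{Q^+}$.

**Lemma 3.5.** *Let $G$ be the field of finitely many unit charges at points $y_j\notin B_Q$, and put*
$$M_Q=\sum_j\big(r/|y_j-z_Q|\big)^{d+1}.$$
*Let $Z(y)$ count the nondegenerate zeros of $K(\cdot-y)+G$ in the interior of $Q$. For $k\ge1$,*
$$\operatorname{Leb}\{y\in B_{Q^+}:Z(y)>Ck^d\}\le CM_Q\,r^d\,2^{-k}.$$

*Proof.* By scaling, take $r=1$. We may assume that $M_Q2^{-k}$ is smaller than a suitable constant, since otherwise the claim is trivial. The ball $B(z_Q,\sqrt d)$ is a cell for the $y_j$. Its approximants $G^l$ are polynomials of degree at most $2l+1$, and (3.1) gives $|G^l-G|\le CM_Q4^{-l}$ on $\overline Q$.

Let $Z_l(y)$ count the zeros of $K(\cdot-y)+G^l$ in $\overline Q$. Let $\Delta_l$ be the set of $y$ for which one of them is degenerate or lies on $\partial Q$. The zeros stay a fixed distance from $y$, because $G^l$ is bounded on $\overline Q$. Hence $\Delta_l$ is closed, and it is null by (2.1).

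*(A1).* The zeros solve $x-y+\rho^dG^l(x)=0$ and $\rho^2=|x-y|^2$, with $\rho>0$. So $Z_l(y)\le Cl^d$ for $y\notin\Delta_l$.

*(A2).* For $y\in B_{Q^+}$, $x\in\overline Q$ and $l\ge k$, put
$$\psi(x)=x-K^{-1}\big(K(x-y)+G^l(x)-G^{l+1}(x)\big),$$
with $\psi(x)=y$ if $x=y$. We have $|K(x-y)|\ge c$, while $|G^l-G^{l+1}|$ is small. The bound on $DK^{-1}$ gives
$$|\psi(x)-y|\le C|x-y|^dM_Q4^{-l}.$$
So $\psi$ is continuous and maps $\overline Q$ into a ball of radius $CM_Q4^{-l}$ about $y$. For $x\ne y$,
$$K(x-\psi(x))+G^{l+1}(x)=K(x-y)+G^l(x).$$
Lemma 3.1 gives $Z_{l+1}(y)\le Z_l(y)$ whenever $\operatorname{dist}(y,\Delta_{l+1})>CM_Q4^{-l}$.

*(A3).* The condition $\operatorname{dist}(y,\Delta_l)\le s$ is the projection of a system in a bounded number of variables: $y$, a nearby parameter, the zero $x$, the number $\rho$ and a kernel vector. It has a bounded number of conditions, of degree $O(l)$. Apply Lemma 3.2 to the uniform law on a cube containing $B_{Q^+}$. The points of $B_{Q^+}$ within $\delta$ of $\Delta_l$ then have measure at most $Cl^C\delta$.

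Summing over $l\ge k$, we get $Z(y)\le Z_k(y)\le Ck^d$ outside a set of measure $CM_Q2^{-k}$. ∎

Call $Q$ *terminal* if $B_Q$ contains at most one charge and $B_{Q^+}$ contains at least two. The terminal cubes, taken half-open, partition $\mathbb R^d$. Let $\mathcal T$ consist of those that meet the convex hull of the charges, and let $\mathcal T_r$ consist of the cubes of $\mathcal T$ with side $r$. If $N_Q$ is the number of equilibria in $Q$, then $N=\sum_{Q\in\mathcal T}N_Q$.

We have $\#\mathcal T_r\le Cn$. Also, $\mathcal T_r$ is empty if $r>\operatorname{diam}\{X_j\}$, since $B_Q$ would then contain all the charges.

**Lemma 3.6.** *For $k\ge1$,*
$$\mathbb E\,\#\{Q\in\mathcal T_r:N_Q>Ck^d\}\le C\sum_{i=1}^n\sup\big\{\mathbb P(X_i\in S):\operatorname{Leb}S\le Cnr^d2^{-k}\big\}.$$

*Proof.* For each terminal cube $Q$ there is an $i$ such that $X_i\in B_{Q^+}$ and all other charges lie outside $B_Q$. Fix $i$ and condition on the other charges. For each $Q$ of side $r$ with none of them in $B_Q$, let $S_Q\subset B_{Q^+}$ be the exceptional set of Lemma 3.5.

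Each charge contributes a bounded amount to $\sum_QM_Q$. So the union of the $S_Q$ has measure at most $Cnr^d2^{-k}$. These sets have bounded overlap, and the claim follows on summing over $i$. ∎

*Proof of Theorem 1.7(c).* Sum Lemma 3.6 over dyadic $r\le2$. With probability at least $1-C\kappa n^22^{-k}$, every $Q\in\mathcal T$ has $N_Q\le Ck^d$.

With probability at least $1-C\kappa n^2\delta^d$, no two charges are within $\delta$ of each other. In that case all cubes of $\mathcal T$ have side between $c\delta$ and $2$, so $\#\mathcal T\le Cn\log(C/\delta)$. Take both $k$ and $\log(1/\delta)$ to be a large multiple of $t+\log\kappa n$. ∎

From now on we work under the assumptions of Theorem 1.2, and constants may depend on $\mu$. We may assume $p\le2$. Let $f^*$ be the Hardy–Littlewood maximal function of $f$, and write $\lambda=nr^d$.

**Lemma 3.7.** *We have $\mathbb E\#\mathcal T_r\le Cn\min(\lambda,1/\lambda)^c$ and $\mathbb E\sum_{Q\in\mathcal T}N_Q^2\le Cn$.*

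*Proof.* Up to a constant, $\#\mathcal T_r$ is at most the number of charges that have another charge within $Cr$. By Hölder's inequality and the maximal inequality,
$$\mathbb E\#\mathcal T_r\le Cn\int\min(1,C\lambda f^*)\,f\,dx\le Cn\lambda^{p-1}\int(f^*)^{p-1}f\,dx\le Cn\lambda^{p-1}.$$

On the other hand, for every $R>0$,
$$\#\mathcal T_r\le C(R/r)^d+C\,\#\{j:|X_j|\ge R/2\}.$$
Indeed, each cube of $\mathcal T_r$ is within $Cr$ of a charge, which proves this for $R\ge r$. If $R<r$, note in addition that $\mathcal T_r$ is empty unless some $|X_j|\ge r/2$. Taking $R=\lambda^{1/(d+\gamma)}$ gives $\mathbb E\#\mathcal T_r\le Cn\lambda^{-\gamma/(d+\gamma)}$. This proves the first assertion.

By Lemma 3.6 and Hölder's inequality,
$$\mathbb E\,\#\{Q\in\mathcal T_r:N_Q>Ck^d\}\le Cn(\lambda2^{-k})^{1-1/p}.$$
Use this bound on the scales with $\lambda\le2^{k/2}$, and the first assertion on the other scales. Summing over scales gives
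$$\mathbb E\,\#\{Q\in\mathcal T:N_Q>Ck^d\}\le Cn2^{-ck}.$$
Since also $\mathbb E\#\mathcal T\le Cn$, the second assertion follows. ∎

It remains to pair most charges with an equilibrium. The next lemma is the spatial version of the pairing argument in [19].

Fix $A>1$ and put $\ell=25\sqrt d\,(A/n)^{1/d}$. Let $\Omega_i$ be the intersection of the closed Voronoi region of $X_i$ with $\overline B(X_i,\ell)$. Call $i$ *good* if $\Omega_i$ contains exactly one equilibrium and that equilibrium lies in the interior of $\Omega_i$.

**Lemma 3.8.** *For fixed $A$, the probability that $1$ is good tends to one.*

*Proof.* Let $\bar F=K*f$ be the mean field. By the Calderón–Zygmund theorem, $\bar F\in W^{1,p}_{\rm loc}$, and its divergence is a positive multiple of $f$. The gradient of a Sobolev function vanishes almost everywhere on a level set (for both facts see [13, Theorem 9.9 and Lemma 7.7]). Hence $\bar F\ne0$ $\mu$-almost everywhere.

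By dominated convergence, it suffices to condition on $X_1=y$, where $f^*(y)<\infty$ and $\bar F(y)\ne0$. The integral defining $\bar F(y)$ then converges absolutely. Let $G$ be the field of the other charges. By the law of large numbers, $G(y)/n\to\bar F(y)$ in probability.

Put $s_n=n^{-1/d}/\log n$. Since $\mu(B(y,s))\le C_ys^d$ for all $s$, with probability tending to one no other charge is within $s_n$ of $y$. The same bound gives
$$\mathbb E\sum_{j\ge2}|X_j-y|^{-d}\,\mathbf 1\{|X_j-y|>s_n\}\le C_y\,n\log n.$$
Hence $\sum_{j\ge2}|X_j-y|^{-d}\le n\log^2n$ with probability tending to one.

On the convex set $\Omega_1$ we have $|x-X_j|\ge|X_j-y|/2$. So $\|DG\|\le Cn\log^2n$ there, and $G=n(\bar F(y)+o(1))$ uniformly on $\Omega_1$. The equilibria in $\Omega_1$ are exactly the fixed points of
$$\Phi(x)=y-K^{-1}(G(x)).$$
On $\Omega_1$ this map satisfies
$$|\Phi(x)-y|\le C_yn^{-1/(d-1)}=o(s_n),\qquad\|D\Phi\|\le C_yn^{-1/(d-1)}\log^2n=o(1).$$
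Thus $\Phi$ is a contraction of $\Omega_1$ into its interior, and it has exactly one fixed point. ∎

*Proof of Theorem 1.2.* Let $\mathcal T'$ consist of the cubes in $\mathcal T$ for which $\lambda\notin[1/A,A]$, together with those that meet $\Omega_i$ for some $i$ that is not good. Each $\Omega_i$ meets at most $C_A$ dyadic cubes with $\lambda\in[1/A,A]$. Lemmas 3.7 and 3.8 therefore give
$$\mathbb E\#\mathcal T'\le CnA^{-c}+o(n).$$
By the Cauchy–Schwarz inequality and Lemma 3.7,
$$\mathbb E\sum_{Q\in\mathcal T'}N_Q\le Cn\big(A^{-c}+o(1)\big)^{1/2}.\tag{3.4}$$

Every point of a cube in $\mathcal T\setminus\mathcal T'$ is within $\ell$ of some charge, and so lies in some $\Omega_i$. This $i$ is good, by the definition of $\mathcal T'$. Hence every equilibrium not counted in (3.4) is the one attached to a good charge.

Distinct good charges have distinct equilibria, each within $\ell=o(1)$ of its charge. The expected number of charges that are not good is $o(n)$. So for every bounded Lipschitz function $\varphi$,
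$$\limsup_{n\to\infty}\frac1n\,\mathbb E\Big|\int\varphi\,d\mathscr E-\sum_j\varphi(X_j)\Big|\le C\|\varphi\|_\infty A^{-c/2}.$$
Let $A\to\infty$. The choice $\varphi=1$ gives $\mathbb E|N/n-1|\to0$. The law of large numbers for the $X_j$ then gives $\frac1n\mathscr E\xrightarrow{w}\mu$ in probability. ∎
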